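\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[Radius estimates for the Boltzmann equation]{A short proof of the
analytic and Gevrey radius estimates for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
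Li, Liu and Wang proved short-time and large-time lower bounds on the radius
of analyticity and Gevrey regularity of small solutions to the non-cutoff
Boltzmann equation with hard potentials. We derive both from one linear
energy estimate on a unit time interval. The argument is the same for all
strengths of the angular singularity, and it needs no subelliptic estimate
and no macroscopic estimate for derivatives. For mild singularity it also
gives a larger radius at large times.
\end{abstract}

\maketitle

\section{Introduction}

Grazing collisions make the Boltzmann equation diffusive in velocity, and
free transport passes this diffusion on to the position variable. Solutions
near equilibrium therefore become analytic or Gevrey regular at positive
times, much as solutions of the Navier--Stokes equations do \cite{FT}. One
then asks how fast the radius of regularity grows.

Li, Liu and Wang \cite{LLW} answered this with two theorems. The first gives,
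for short times, the same radius as the fractional Kolmogorov equation. The
second shows that the spatial radius keeps growing for large times. Here we
give a short proof of both.

\subsection{Boltzmann equation}

For $x\in\mathbb T^3$ and $v\in\R^3$, consider
\[
\partial_tF+v\cdot\partial_xF=Q(F,F),\qquad
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,(G'_*F'-G_*F)\,d\sigma\,dv_*.
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The cross-section is
supported in $\theta\le\pi/2$, where it satisfies
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma b(\cos\theta),\quad
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\quad
0\le\gamma\le1,\quad 0<s<1.
\end{equation}
With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$, the equation
becomes
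\begin{equation}\label{eq}
\partial_tf+v\cdot\partial_xf-\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0.
\end{equation}
Here $\Gamma(g,h)=\cT(g,h,\sqrt\mu)$ and
$\cL h=\Gamma(\sqrt\mu,h)+\Gamma(h,\sqrt\mu)$, with
\[
\cT(g,h,\omega)=\iint B\,\omega_*\,(g'_*h'-g_*h)\,d\sigma\,dv_* .
\]

\subsection{Notations and function spaces}

We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2=L^2(\R^3_v;\mathbb C)$, and set $\jb v=(1+|v|^2)^{1/2}$. The Fourier
coefficients in $x$, for the normalized measure, are $\hat f(t,k)$ with
$k\in\Z^3$. The dissipation is measured by the norm of \cite{AMUXY},
\[
\tn h^2=\iiint B\Big(\mu_*|h'-h|^2
+|h_*|^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big)\,d\sigma\,dv_*\,dv .
\]
Let $N\subset L^2$ be the corresponding Hilbert space and
$(N^*,\norm\cdot_*)$ its dual, so that $N\subset L^2\subset N^*$. We put
\[
X=C([0,1];L^2)\cap L^2(0,1;N),\qquad Z=L^2(0,1;N^*),
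\]
\[
\norm u_X=\sup_{0\le t\le1}\norm{u(t)}
+\Big(\int_0^1\tn{u(t)}^2dt\Big)^{1/2}.
\]
Throughout,
\[
\tau=\max\Big\{1,\frac1{2s}\Big\}.
\]
The positive constants $c,C$ depend only on the cross-section, that is, on
$s$, $\gamma$ and the bounds in \eqref{kernel}.

\subsection{A toy model}

In the Fourier variables $(k,\eta)$ dual to $(x,v)$, solutions of
$\partial_tg+v\cdot\partial_xg+(-\Delta_v)^sg=0$ are damped by the factor
$\exp(-\int_0^t|\eta+rk|^{2s}dr)$. The integral is comparable to
\begin{equation}\label{toy}
\big(t^{\frac1s}|\eta|^2+t^{2+\frac1s}|k|^2\big)^s,
\end{equation}
see \cite{MX}. Thus the natural radii are $t^{\frac1{2s}}$ in $v$ and
$t^{\frac{1+2s}{2s}}$ in $x$. Our proof is built on a quadratic form
comparable to the one inside the parentheses.

\subsection{Main results}

Suppose that
\begin{equation}\label{small}
\sum_k\norm{\hat f_0(k)}\le\epsilon,\qquad
\iint(1,v,|v|^2)\sqrt\mu\,f_0\,dv\,dx=0 .
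\end{equation}
For small $\epsilon$, Duan, Liu, Sakamoto and Strain
\cite[Theorem 2.1]{DLSS} constructed a global solution of \eqref{eq} with
\begin{gather}
\sum_k\sup_{t\ge0}\norm{\hat f(t,k)}
+\sum_k\Big(\int_0^\infty\tn{\hat f(t,k)}^2dt\Big)^{1/2}\le C_0\epsilon,
\label{energy}\\
\sum_k\norm{\hat f(t,k)}\le C_0\epsilon\,e^{-At}\qquad(t\ge0),\label{decay}
\end{gather}
where $C_0\ge1$ and $A>0$ depend only on the cross-section. The equation is
understood weakly, for each Fourier coefficient. As in \cite{LLW}, we take
these two bounds as hypotheses.

\begin{theorem}[Local estimate]\label{thm:local}
Assume \eqref{kernel} and \eqref{small}, and let $f$ be a solution of
\eqref{eq} satisfying \eqref{energy} and \eqref{decay}. If $\epsilon$ is small
enough, then for all $\alpha,\beta\in\Z_+^3$,
\[
\sum_k\Big\Vert t^{\frac{1+2s}{2s}|\alpha|+\frac1{2s}|\beta|}\,
\widehat{\partial_x^\alpha\partial_v^\beta f}(\cdot,k)\Big\Vert_X
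\le\epsilon\,C^{|\alpha|+|\beta|+1}\big[(|\alpha|+|\beta|)!\big]^\tau .
\]
\end{theorem}

\begin{theorem}[Global estimate]\label{thm:global}
Under the same hypotheses, for every $r\ge\tau$ there is a constant $C_r$,
depending only on $r$ and the cross-section, such that for all
$\alpha\in\Z_+^3$,
\begin{multline*}
\sum_k\sup_{t\ge1}t^{r|\alpha|}\norm{\widehat{\partial_x^\alpha f}(t,k)}
+\sum_k\Big(\int_1^\infty t^{2r|\alpha|}
\tn{\widehat{\partial_x^\alpha f}(t,k)}^2dt\Big)^{1/2}\\
\le\epsilon\,C_r^{|\alpha|+1}(|\alpha|!)^r .
\end{multline*}
\end{theorem}

\begin{remark}
Theorem \ref{thm:local} is the local theorem of \cite{LLW}. Their global
theorem consists of two estimates. One is the case $r=\frac{1+2s}{2s}$ of
Theorem \ref{thm:global}. The other has the weight $t^{|\alpha|}$ and the
factor $(|\alpha|!)^\tau$, and follows from the case $r=\tau$. For $s<1/2$
that case is stronger: it gives the radius $ct^{1/(2s)}$ instead of $ct$ in
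the Gevrey class of index $1/(2s)$. In \cite{LLW} the solution is also assumed
to satisfy the smoothing estimates of \cite{DLL,ChLX}; we do not use them.
\end{remark}

\subsection{Related literature}

The velocity diffusion caused by grazing collisions was identified in
\cite{ADVW}, and its sharp anisotropic form in \cite{AMUXY,GS}. For the
solutions considered here, Duan, Li and Liu \cite{DLL} proved Gevrey
regularity of index $1+\frac1{2s}$, using the symbolic calculus of \cite{AHL}.
Chen, Li and Xu \cite{ChLX} reached the index $\tau$ by means of
time-dependent vector fields, with larger powers of $t$.

The proof in \cite{LLW} refines the latter method. For short times it combines
two vector fields, estimated one at a time, with a subelliptic estimate and
the commutator bounds of \cite{ChLX}. The cases $s\le1/2$ and $s>1/2$ are
treated separately. For large times it runs three further inductions on the
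number of derivatives and develops macroscopic estimates at every order.

\subsection{Methodology}

We use six vector fields $D_1,\dots,D_6$ whose symbols have the sum of squares
\[
q(t,k,\eta)=\frac1s\int_0^tr^{\frac1s-1}|\eta+(t-r)k|^2\,dr ,
\]
and we estimate all their products of length $m$ together, in $\ell^2$. The
commutators with the transport operator then add up to the derivative of $q^m$
along the free flow. This derivative is $\frac ms t^{1/s-1}|\eta|^2q^{m-1}$,
and one application of Young's inequality absorbs it into the $H^s_v$
dissipation. The Leibniz rule handles the collision terms. Summing over $m$
gives norms in which the linear equation is solvable and $\Gamma$ is bounded,
so Theorem \ref{thm:local} follows by iteration.

The same estimate holds with any weight $e^{\lambda\jb k^{1/\tau}}$, uniformly
in $\lambda$. Each unit of time thus gains a fixed amount of spatial
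regularity. This controls high frequencies at large times, while
\eqref{decay} controls the low ones.

Several ingredients come from earlier work. For $s=1$, the form $q$ is, up to
the sign of $k$, the symbol of the time-average operator introduced by Cao, Li
and Xu \cite{CaLX} for the Landau equation. They also treat its powers by a
Leibniz formula. It is observed in \cite{ChLX} that fractional diffusion is
too weak to control the commutator of that operator directly; the weight
$r^{1/s-1}$ and the $\ell^2$ summation are what make the idea work here.
Time-weighted quadratic functionals of this type go back to H\'erau \cite{He}.
Differentiating $\Gamma$ along vector fields through $\cT$ is as in
\cite{ChLX,LLW}, and the $\ell^1_k$ framework is that of \cite{DLSS}. Norms
that sum over all derivatives, and exponential weights that grow with time,
are standard; see for example \cite{GNR} and \cite{FT,Am}. The regularity
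argument in Lemma \ref{lem:linear} is a form of Angenent's parameter trick
\cite{An}.

\subsection{Organization of the paper}

Section \ref{sec:pre} recalls the basic collision estimates and proves three
lemmas. Theorem \ref{thm:local} is proved in Section \ref{sec:local} and
Theorem \ref{thm:global} in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:pre}

\subsection{Coercivity and trilinear estimates}

We quote three standard facts, valid under \eqref{kernel}. First, by
\cite[Propositions 2.1 and 2.2]{AMUXY},
\begin{equation}\label{coer}
\norm h_{H^s}\le C\tn h,\qquad c\tn h^2\le-\re(\cL h,h)+C\norm h^2 .
\end{equation}
Second, the triple norm is equivalent to the norm of Gressman and Strain:
\begin{equation}\label{GSnorm}
\tn h^2\approx\int\jb v^{\gamma+2s}|h|^2dv
+\iint_{d\le1}\big(\jb v\jb{v'}\big)^{\frac{\gamma+2s+1}2}
\frac{|h(v')-h(v)|^2}{d^{3+2s}}\,dv\,dv',
\end{equation}
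where $d=d(v,v')=\big(|v-v'|^2+\frac14(|v|^2-|v'|^2)^2\big)^{1/2}$. Indeed,
both sides are comparable to $-\re(\cL h,h)+\norm h^2$, by
\cite[Proposition 2.1]{AMUXY} and \cite[Theorems 2.1 and 8.1]{GS}. Third, by
\cite[Theorem 2.1]{GS},
\begin{equation}\label{tri}
\norm{\Gamma(g,h)}_*\le C\norm g\,\tn h .
\end{equation}
Complex-valued functions are covered by taking real and imaginary parts.

\subsection{Technical lemmas}

Let $U_yh=h(\cdot+y)$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$
takes values in $[0,1]$ and equals $1$ near the origin.

\begin{lemma}\label{lem:N}
For $|y|\le2$ and $\varphi\in W^{1,\infty}$,
\[
\tn{U_yh}\le C\tn h,\qquad
\tn{\varphi h}\le C\norm\varphi_{W^{1,\infty}}\tn h .
\]
Moreover, $\chi_Rh\to h$ in $N$ as $R\to\infty$, and $C_c^\infty$ is dense in
$N$.
\end{lemma}

\begin{proof}
For $r\le3$, the set $\{v':d\le r\}$ lies in the ball $|v'-v|\le r$ and in the
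shell $\big||v'|^2-|v|^2\big|\le2r$. Its measure is therefore at most
$Cr^3/\jb v$. Summing over dyadic $r$ gives
$\int_{d\le3}d^{-1-2s}dv'\le C/\jb v$, and hence
\begin{equation}\label{shell}
\iint_{d\le3}\big(\jb v\jb{v'}\big)^{\frac{\gamma+2s+1}2}
\frac{|h(v)|^2}{d^{1+2s}}\,dv\,dv'\le C\int\jb v^{\gamma+2s}|h|^2dv .
\end{equation}
A translation with $|y|\le2$ changes $d$ by a factor between $1/3$ and $3$.
The first bound thus follows from \eqref{GSnorm}, with \eqref{shell} covering
the region $1\le d\le3$. The second follows from \eqref{GSnorm}, \eqref{shell}
and
\[
|(\varphi h)(v')-(\varphi h)(v)|\le|\varphi(v')|\,|h(v')-h(v)|
+\norm{\nabla\varphi}_{L^\infty}\,d\,|h(v)| .
\]
Taking $\varphi=1-\chi_R$ here, we get $\chi_Rh\to h$ by dominated
convergence. For functions supported in a fixed ball, the triple norm is
equivalent to the $H^s$ norm, so mollification gives the density.
\end{proof}

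By duality, the two bounds also hold in $N^*$. By density, the group $U_y$ is
strongly continuous on $L^2$, $N$, $N^*$ and $Z$. In each of these spaces,
$y\mapsto U_yh$ is therefore smooth if all $v$-derivatives of $h$ belong to
the space.

To differentiate the collision operators, we translate the Maxwellian. For
$z\in\mathbb C^3$, put
\[
\omega_z(v)=(2\pi)^{-3/4}e^{-\frac14\sum_j(v_j+z_j)^2},\qquad
\Gamma_z(g,h)=\cT(g,h,\omega_z),
\]
and $\cL_zh=\Gamma_z(\omega_z,h)+\Gamma_z(h,\omega_z)$. Since $\cT$ commutes
with simultaneous translation of its three arguments, for real $y$ we have
\begin{equation}\label{transl}
U_y\Gamma(g,h)=\Gamma_y(U_yg,U_yh),\qquad U_y\cL=\cL_yU_y .
\end{equation}

\begin{lemma}\label{lem:hol}
The maps $\Gamma_z:L^2\times N\to N^*$ and $\cL_z:N\to N^*$ are uniformly
bounded and depend holomorphically on $z$ for $|z|<2$. In particular, their
derivatives $\partial_z^\beta$ at $z=0$ have operator norm at most
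$C|\beta|!$.
\end{lemma}

\begin{proof}
Write $z=y+i\xi$ and $e_\xi(v)=e^{-i\xi\cdot v/2}$, so that
$\omega_z=e^{|\xi|^2/4}U_y(e_\xi\sqrt\mu)$. Conservation of momentum gives
$e_\xi(v_*)e_\xi(v)=e_\xi(v'_*)e_\xi(v')$. Hence, for Schwartz functions
$g,h$,
\[
\Gamma_z(g,h)=e^{|\xi|^2/4}\,
U_y\Big[e_{-\xi}\,\Gamma\big(e_\xi U_{-y}g,\ e_\xi U_{-y}h\big)\Big].
\]
By \eqref{tri} and Lemma \ref{lem:N}, the maps $\Gamma_z$ are uniformly
bounded. For a third Schwartz function $\varphi$,
\[
(\cT(g,h,\omega),\varphi)=\iiint B\,g_*h\,
\big(\omega'_*\bar\varphi'-\omega_*\bar\varphi\big)\,d\sigma\,dv_*\,dv .
\]
Expand the bracket to second order in $\sigma$ around $\theta=0$. The
first-order term cancels on integration in the azimuth, so the
$\sigma$-integral is at most
$C\jb{v-v_*}^3\norm\omega_{W^{2,\infty}}\norm\varphi_{W^{2,\infty}}$. Thus
$(\Gamma_z(g,h),\varphi)$ is holomorphic in $z$. A bounded family that is
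holomorphic when tested on dense subspaces is holomorphic in operator norm.
The same conclusions follow for $\cL_z$, because $z\mapsto\omega_z$ is entire
with values in $N$. The last assertion is Cauchy's inequality on the unit
polydisc.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $k\in\Z^3$, $u_0\in L^2$ and $g\in Z$. The problem
\begin{equation}\label{lin}
(\partial_t+iv\cdot k-\cL)u=g,\qquad u(0)=u_0,
\end{equation}
has a unique weak solution $u=S_k(u_0,g)$ in $L^2(0,1;N)$. It belongs to $X$
and satisfies
\begin{equation}\label{basic}
\frac12\frac d{dt}\norm u^2=\re(\cL u+g,u),\qquad
\norm u_X\le C\big(\norm{u_0}+\norm g_Z\big),
\end{equation}
with $C$ independent of $k$. If $\partial_v^\beta u_0\in L^2$ and
$\partial_v^\beta g\in Z$ for all $\beta$, then $\partial_v^\beta u\in X$ for
all $\beta$.
\end{lemma}

\begin{proof}
We use two classical facts \cite[Chapters 1 and 3]{LM}. A function
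$u\in L^2(0,1;N)$ with $\partial_tu\in Z$ lies in $X$, and
$\frac d{dt}\norm u^2=2\re(\partial_tu,u)$. And if $\mathcal A:N\to N^*$ is
bounded with $\re(\mathcal Ah,h)\ge c\tn h^2-C\norm h^2$, then the Cauchy
problem for $\partial_t+\mathcal A$ with data in $L^2\times Z$ has a solution
of this kind.

Let $u\in L^2(0,1;N)$ solve \eqref{lin}. Then $\partial_t(\chi_Ru)\in Z$, so
\[
\norm{\chi_Ru(t)}^2=\norm{\chi_Ru_0}^2+2\re\int_0^t(\cL u+g,\chi_R^2u)\,dt'.
\]
Letting $R\to\infty$ by Lemma \ref{lem:N}, we obtain the identity in
\eqref{basic}. The function $u$ is weakly continuous in $L^2$ and has
continuous norm, so $u\in X$. The bound in \eqref{basic} follows from
\eqref{coer} and Gronwall's lemma, and it implies uniqueness. For existence,
replace $v\cdot k$ by $v\cdot k\,\mathbf 1_{|v|\le R}$. The truncated problems
are solvable and obey the same bound, and a weak limit solves \eqref{lin}.

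Finally, \eqref{transl} gives, for small $y\in\R^3$,
\[
U_yu=S_k(U_yu_0,U_yg)+K_yU_yu,\qquad
K_yh=S_k\big(0,(\cL_y-\cL-iy\cdot k)h\big).
\]
By Lemma \ref{lem:hol}, the operator $K_y$ on $X$ is smooth in $y$, and
$K_0=0$. For smooth data, $U_yu=(1-K_y)^{-1}S_k(U_yu_0,U_yg)$ is therefore
smooth near $y=0$ with values in $X$. Its derivatives at $y=0$ are the
$\partial_v^\beta u$.
\end{proof}

\section{Local-in-time estimate on the radius}\label{sec:local}

Set $a=\frac s{1+s}$ and $\tilde a=a/\sqrt{1+2s}$. For $0\le t\le1$, define
the following commuting operators on the Fourier mode $k$:
\begin{equation}\label{fields}
D_j=t^{\frac1{2s}}\big(\partial_{v_j}+iatk_j\big),\qquad
D_{3+j}=i\tilde a\,t^{\frac{1+2s}{2s}}k_j,\qquad j=1,2,3 .
\end{equation}
For a word $I=(i_1,\dots,i_m)\in\{1,\dots,6\}^m$, write $|I|=m$ and
$D_I=D_{i_1}\cdots D_{i_m}$. Let $D^mu$ be the family $(D_Iu)_{|I|=m}$. Norms
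of families are taken in $\ell^2$ at each fixed time. For example,
$\tn{D^mu}^2=\sum_{|I|=m}\tn{D_Iu}^2$.

Let $\tilde u(\eta)$ be the unitary Fourier transform of $u$ in $v$. The symbol
of $D_I$ is $i^md_I$ with $d_I$ real, and $\sum_{|I|=m}d_I^2=q^m$, where
\[
q=t^{\frac1s}\big(|\eta+atk|^2+\tilde a^2t^2|k|^2\big)
=\frac1s\int_0^tr^{\frac1s-1}|\eta+(t-r)k|^2\,dr .
\]
Indeed, both expressions equal
$t^{1/s}\big(|\eta|^2+\frac{2s}{1+s}tk\cdot\eta
+\frac{2s^2}{(1+s)(1+2s)}t^2|k|^2\big)$. The second expression gives the
identity, and the first gives the inequalities, in
\begin{equation}\label{q}
(\partial_t-k\cdot\partial_\eta)q=\frac1s\,t^{\frac1s-1}|\eta|^2,\qquad
t^{\frac1s}|\eta|^2\le4q,\qquad \tilde a^2t^{2+\frac1s}|k|^2\le q .
\end{equation}

In the next two lemmas, $t\in(0,1]$ is fixed, and all $v$-derivatives of the
functions involved belong to $N$.

\begin{lemma}[Transport term]\label{lem:transport}
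For $m\ge1$ and $\nu>0$,
\[
\sum_{|I|=m}\re\big([\partial_t+iv\cdot k,D_I]u,\ D_Iu\big)
\le\nu\tn{D^mu}^2+C_\nu\,m^{\frac1s}\tn{D^{m-1}u}^2 .
\]
\end{lemma}

\begin{proof}
The commutator has the symbol $i^m(\partial_t-k\cdot\partial_\eta)d_I$. By
\eqref{q}, the left side equals
\[
\frac12\int(\partial_t-k\cdot\partial_\eta)(q^m)\,|\tilde u|^2d\eta
=\frac m{2s}\int t^{\frac1s-1}|\eta|^2q^{m-1}|\tilde u|^2d\eta .
\]
By \eqref{q} and Young's inequality, for any $\nu'>0$,
\[
m\,t^{\frac1s-1}|\eta|^2=m|\eta|^{2s}\big(t^{\frac1s}|\eta|^2\big)^{1-s}
\le4m|\eta|^{2s}q^{1-s}\le|\eta|^{2s}\big(\nu'q+C_{\nu'}m^{\frac1s}\big).
\]
It remains to note that
$\int|\eta|^{2s}q^j|\tilde u|^2d\eta\le C\tn{D^ju}^2$ for every $j$, by
\eqref{coer}.
\end{proof}

\begin{lemma}[Collision terms]\label{lem:leibniz}
Let $D$ act on $u$, $h$ and $\Gamma(u,h)$ as on the modes $k$, $\ell$ and
$k+\ell$, respectively. Then
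\begin{align}
\norm{D^m\Gamma(u,h)}_*&\le C\sum_{i+j+l=m}\frac{m!}{i!\,j!}\,2^l\,
\norm{D^iu}\,\tn{D^jh},\label{leibG}\\
\norm{[D^m,\cL]h}_*&\le C\sum_{j+l=m,\ l\ge1}\frac{m!}{j!}\,2^l\,\tn{D^jh}.
\label{leibL}
\end{align}
\end{lemma}

\begin{proof}
For a word $J=(j_1,\dots,j_l)$ with all letters in $\{1,2,3\}$, put
\[
\Gamma^J=t^{\frac l{2s}}\,\partial_{z_{j_1}}\cdots\partial_{z_{j_l}}
\Gamma_z\big|_{z=0}.
\]
For other words put $\Gamma^J=0$. By Lemma \ref{lem:hol}, the operator norms
satisfy $(\sum_{|J|=l}\norm{\Gamma^J}^2)^{1/2}\le C2^l\,l!$. Differentiate
\eqref{transl} at $y=0$, and distribute each factor $k+\ell$ between the two
arguments. This gives
\[
D_I\Gamma(u,h)=\sum\Gamma^{J}(D_{I'}u,\ D_{I''}h).
\]
The sum runs over all ways of dividing the $m$ positions into three sets, and
$I',I'',J$ are the corresponding subwords of $I$.

Fix one such division, with sets of sizes $i,j,l$. As $I$ runs through all
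words, so do $I'$, $I''$ and $J$, independently. The $\ell^2$ norm in $I$ of
the corresponding term is thus at most $C2^l\,l!\,\norm{D^iu}\tn{D^jh}$. There
are $m!/(i!\,j!\,l!)$ divisions of these sizes, which proves \eqref{leibG}.

In the same way, $D_I\cL h=\sum\cL^JD_{I''}h$ over divisions into two sets.
The term with $J$ empty is $\cL D_Ih$, and the others give \eqref{leibL}.
\end{proof}

We now sum over $m$. For $0<\rho\le1/4$, to be chosen below, let
\[
p_m=\frac{\rho^m}{(m!)^\tau},\qquad
\norm u_{\cX_k}=\sum_{m\ge0}p_m\norm{D^mu}_X,\qquad
\norm g_{\cZ_k}=\sum_{m\ge0}p_m\norm{D^mg}_Z .
\]
Derivatives are taken in the sense of distributions, and the value $+\infty$
is allowed. By weak compactness and Fatou's lemma, $\norm\cdot_{\cX_k}$ is
lower semicontinuous for convergence in $X$. The weights satisfy
\begin{equation}\label{weights}
m^{\frac1{2s}}p_m\le\rho\,p_{m-1},\qquad
\frac{m!}{i!\,j!}\,p_m\le\rho^l\,p_i\,p_j\quad(i+j+l=m).
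\end{equation}
The first inequality holds because $\tau\ge\frac1{2s}$. The second holds
because $\tau\ge1$ and $m!\ge i!\,j!$.

If $\norm u_{\cX_k}$ is finite, then all $v$-derivatives of $u(t)$ lie in $N$
for almost every $t$. Hence \eqref{leibG}, \eqref{weights} and
$\sum_l(2\rho)^l\le2$ give
\begin{equation}\label{algebra}
\norm{\Gamma(u,h)}_{\cZ_{k+\ell}}\le C\norm u_{\cX_k}\norm h_{\cX_\ell}.
\end{equation}

\begin{proposition}\label{prop:linear}
There is $\rho\in(0,1/4]$, depending only on the cross-section, such that for
all $k\in\Z^3$, $u_0\in L^2$ and $g\in Z$,
\[
\norm{S_k(u_0,g)}_{\cX_k}\le C\big(\norm{u_0}+\norm g_{\cZ_k}\big).
\]
\end{proposition}

\begin{proof}
Let $u=S_k(u_0,g)$. Assume first that all $v$-derivatives of $u_0$ and $g$ lie
in $L^2$ and $Z$, respectively. By Lemma \ref{lem:linear}, all
$v$-derivatives of $u$ lie in $X$. For $|I|=m\ge1$, the function $D_Iu$
belongs to $X$, vanishes at $t=0$, and solves
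\[
(\partial_t+iv\cdot k-\cL)D_Iu
=D_Ig+[D_I,\cL]u+[\partial_t+iv\cdot k,D_I]u .
\]
The coefficients of the last commutator are $O(t^{\frac1{2s}-1})$, which is
square integrable because $s<1$. So the right side is in $Z$, and the identity
in \eqref{basic} applies. Sum it over $I$, and use \eqref{coer} and Lemma
\ref{lem:transport} with a small fixed $\nu$. We get
\begin{multline*}
\frac d{dt}\norm{D^mu}^2+c\tn{D^mu}^2\\
\le C\Big(\norm{D^mu}^2+\norm{D^mg}_*^2+\norm{[D^m,\cL]u}_*^2
+m^{\frac1s}\tn{D^{m-1}u}^2\Big).
\end{multline*}
Gronwall's lemma and \eqref{leibL} now give
\[
\norm{D^mu}_X\le C\Big(\norm{D^mg}_Z+m^{\frac1{2s}}\norm{D^{m-1}u}_X
+\sum_{l=1}^m\frac{m!\,2^l}{(m-l)!}\norm{D^{m-l}u}_X\Big),
\]
with $C$ independent of $m$, $k$ and $\rho$. Multiply by $p_m$ and sum over
$1\le m\le M$, adding the bound \eqref{basic} for $m=0$. By \eqref{weights},
the finite quantity $\Phi_M=\sum_{m\le M}p_m\norm{D^mu}_X$ satisfies
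\[
\Phi_M\le C\big(\norm{u_0}+\norm g_{\cZ_k}\big)
+C\Big(\rho+\sum_{l\ge1}(2\rho)^l\Big)\Phi_M .
\]
Fix $\rho$ so that the last coefficient is at most $1/2$, and let
$M\to\infty$.

For general data, let $J_R$ be convolution in $v$ with a standard mollifier
supported in $|y|\le1/R$, where $R\ge1$. By Lemma \ref{lem:N}, the operators
$J_R$ are uniformly bounded on $L^2$ and $Z$ and tend strongly to the
identity. They commute with $D$, and the data $(J_Ru_0,J_Rg)$ are of the kind
just treated. Since $S_k(J_Ru_0,J_Rg)\to u$ in $X$, lower semicontinuity
completes the proof.
\end{proof}

From now on $\rho$ is fixed. We state the nonlinear estimate with a weight and
an arbitrary starting time, as needed in Section \ref{sec:global}.

\begin{proposition}\label{prop:nonlinear}
There are constants $\epsilon_1,C_1>0$, depending only on the cross-section,
with the following property. Let $f$ solve \eqref{eq} and satisfy
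\eqref{energy} with $\epsilon\le\epsilon_1$. Let $n\ge0$, $\lambda\ge0$ and
$W(k)=e^{\lambda\jb k^{1/\tau}}$. If
$E:=\sum_kW(k)\norm{\hat f(n,k)}\le\epsilon_1$, then
\[
\sum_kW(k)\,\norm{\hat f(n+\cdot,k)}_{\cX_k}\le C_1E .
\]
\end{proposition}

\begin{proof}
After a shift in time we may take $n=0$. Write
\[
[h]_W=\sum_kW(k)\norm{\hat h(k)}_{\cX_k},\qquad
[h]=\sum_k\norm{\hat h(k)}_X\le[h]_W .
\]
Define $f^{(0)}=0$ and
\[
\hat f^{(j+1)}(k)=S_k\Big(\hat f(0,k),\
\sum_\ell\Gamma\big(\hat f^{(j)}(k-\ell),\hat f^{(j)}(\ell)\big)\Big).
\]
Since $\tau\ge1$, we have $W(k)\le W(k-\ell)W(\ell)$. Proposition
\ref{prop:linear} and \eqref{algebra} therefore give
\[
[f^{(j+1)}]_W\le C_*E+C_*[f^{(j)}]_W^2,
\]
with $C_*$ independent of $\lambda$. If $4C_*^2\epsilon_1\le1$, it follows
that $[f^{(j)}]_W\le2C_*E$ for all $j$.

By \eqref{tri}, \eqref{energy} and the uniqueness in Lemma \ref{lem:linear},
the solution $f$ is a fixed point of this iteration. Thus \eqref{basic} and
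\eqref{tri} give
\[
[f^{(j+1)}-f]\le C\big([f^{(j)}]+[f]\big)[f^{(j)}-f]
\le C(2C_*+C_0)\epsilon_1\,[f^{(j)}-f].
\]
For small $\epsilon_1$ we conclude that $[f^{(j)}-f]\to0$. Lower
semicontinuity yields $[f]_W\le2C_*E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
On the mode $k$, the definition \eqref{fields} gives
\[
t^{\frac{1+2s}{2s}}\,ik_j=\tilde a^{-1}D_{3+j},\qquad
t^{\frac1{2s}}\partial_{v_j}=D_j-a\tilde a^{-1}D_{3+j}.
\]
Let $m=|\alpha|+|\beta|$. Then
$t^{\frac{1+2s}{2s}|\alpha|+\frac1{2s}|\beta|}(ik)^\alpha\partial_v^\beta$ is
a linear combination of the $D_I$ with $|I|=m$. Its coefficients are constants
whose absolute values add up to at most $C^m$. By Proposition
\ref{prop:nonlinear} with $n=\lambda=0$, the sum in the theorem is at most
\[
C^m\sum_k\norm{D^m\hat f(k)}_X\le C^mp_m^{-1}C_1\epsilon
=C_1\epsilon\,(C/\rho)^m(m!)^\tau.\qedhere
\]
\end{proof}

\section{Global-in-time estimate on the radius}\label{sec:global}

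Theorem \ref{thm:global} will follow from a single exponential bound.

\begin{proposition}\label{prop:exp}
Under the hypotheses of Theorem \ref{thm:global}, there is $\kappa>0$,
depending only on the cross-section, such that
\[
\sum_k\sup_{t\ge1}e^{\kappa t\jb k^{1/\tau}}\norm{\hat f(t,k)}
+\sum_k\Big(\int_1^\infty e^{2\kappa t\jb k^{1/\tau}}
\tn{\hat f(t,k)}^2dt\Big)^{1/2}\le C\epsilon .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The gain in one unit of time.}
By \eqref{q}, we have $\norm{D^mu(1)}\ge(\tilde a|k|)^m\norm{u(1)}$. Put
$\zeta=(\rho\tilde a|k|)^{1/\tau}$. Since
$e^{\zeta/2}\le2\sup_m\zeta^m/m!$, there is $c_1>0$ such that
\begin{equation}\label{gain}
\norm u_{\cX_k}\ge\sup_m\Big(\frac{\zeta^m}{m!}\Big)^\tau\norm{u(1)}
\ge C_2^{-1}e^{2c_1\jb k^{1/\tau}}\norm{u(1)} .
\end{equation}
Here $c_1$ and $C_2$ depend only on the cross-section.

\emph{Step 2. Integer times.}
Choose $K\ge1$ with $C_1C_2e^{-c_1K}\le1/2$, and let
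$\delta=\min\{c_1,A/K\}$. Assume $2C_0\epsilon\le\epsilon_1$. We claim that
\begin{equation}\label{En}
E_n:=\sum_ke^{\delta n\jb k^{1/\tau}}\norm{\hat f(n,k)}\le2C_0\epsilon
\qquad(n=0,1,2,\dots).
\end{equation}
This holds for $n=0$. If it holds for $n$, then Proposition
\ref{prop:nonlinear} with $\lambda=\delta n$ and \eqref{gain} give
\[
\sum_ke^{(\delta n+2c_1)\jb k^{1/\tau}}\norm{\hat f(n+1,k)}\le C_1C_2E_n .
\]
Use this for the modes with $\jb k^{1/\tau}>K$, and use \eqref{decay} for the
others. We obtain
\[
E_{n+1}\le C_1C_2e^{-c_1K}E_n+C_0\epsilon\,e^{(\delta K-A)(n+1)}
\le\tfrac12E_n+C_0\epsilon\le2C_0\epsilon,
\]
which proves \eqref{En}.

\emph{Step 3. All times.}
By \eqref{En} and Proposition \ref{prop:nonlinear},
\[
\sum_ke^{\delta n\jb k^{1/\tau}}\norm{\hat f(n+\cdot,k)}_X\le2C_0C_1\epsilon .
\]
Take $\kappa=\delta/4$. If $n\ge1$ and $n\le t\le n+1$, then $t\le2n$, so
$e^{\kappa t\jb k^{1/\tau}}\le e^{-\delta n/2}e^{\delta n\jb k^{1/\tau}}$.
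Summing over $n\ge1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $m=|\alpha|$ and $r\ge\tau$. Then $|k|\le\jb k^{r/\tau}$. Applying the
inequality $\zeta^m\le m!\,e^\zeta$ with $\zeta=\kappa t\jb k^{1/\tau}/r$, we
find
\[
t^{rm}|k^\alpha|\le\big(t\jb k^{1/\tau}\big)^{rm}
\le(r/\kappa)^{rm}(m!)^r\,e^{\kappa t\jb k^{1/\tau}}.
\]
The theorem now follows from Proposition \ref{prop:exp}.
\end{proof}

\end{document}
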